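# The sharp range of Strichartz estimates for the Liouville equation on tori, with an extension to negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Germain and Latocca on weighted Strichartz estimates for the free Liouville equation on $\mathbb T^d$, $d\ge2$, including all endpoints. It follows from a stronger estimate that identifies the optimal spatial regularity of the density. We also classify the mixed-norm smoothing estimates, outside a range where the same classification would imply the Kakeya conjecture. The method gives global-in-time, scale-invariant estimates on every closed negatively curved manifold. Finally, we prove a lossless endpoint Kakeya inequality for long tubes in $\mathbb R\times\mathbb T^d$.

## 1. Introduction

Throughout, $d\ge2$ and $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. The solution of the free Liouville equation with datum $f(x,v)$ has density
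$$\rho f(t,x)=\int_{\mathbb R^d}f(x-tv,v)\,dv .$$
Unless stated otherwise, data have mean zero in $x$ for every $v$. We take them bounded and compactly supported in $v\neq0$. The estimates extend to general data by density.

### Previous results

Germain and Latocca [GL] asked when
$$\|\rho f\|_{L^p(\mathbb R\times\mathbb T^d)}\lesssim\||v|^\gamma f\|_{L^a_vL^b_x}.\tag{1}$$
For $p<\infty$ they showed that the conditions
$$\gamma=\frac d{a'}-\frac1p,\qquad p'<a\le p,\qquad b\ge\frac{dp}{d+1}\tag{2}$$
are necessary, and they conjectured sufficiency. They proved (1) under (2) and either of the following extra assumptions:

- $a<\min\{2,\frac{dp}{dp-d-1}\}$ (their argument also covers equality);
- $a<p$ and $b>\frac{dp}{d+1}$.

This leaves open the case $a=p$, and most values of $a$ at the scale-invariant exponent $b=\frac{dp}{d+1}$. I know of no later improvement.

They also proposed norms with $x$-derivatives, and raised the problem of global estimates on other compact manifolds, where Salort's estimates [Sa] are local in time. Related averaging lemmas, for $x\in\mathbb R^d$ and bounded velocities, appear in [GLPS, DLM, AM].

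### New results

**Theorem 1.** *For $1\le p<\infty$, estimate (1) holds if and only if (2) holds. For $p=\infty$, it holds if and only if $(a,b,\gamma)=(1,\infty,0)$.*

To state the stronger results, let $|D|=\sqrt{-\Delta}$ and $P_n=\varphi(2^{-n}|D|)$ for $n\in\mathbb Z$. Here $0\le\varphi\in C_c^\infty((\frac12,2))$ equals $1$ on $[\frac34,\frac54]$, and $\sum_n\varphi(2^{-n}\lambda)=1$ for $\lambda>0$. Each $P_n$ annihilates constants, and $P_n=0$ for very negative $n$. For mean-zero $u$, set
$$\|u\|_{B^s_{b,a}}=\big\|2^{ns}\|P_nu\|_{L^b}\big\|_{\ell^a_n},\qquad \|u\|_{F^s_{b,a}}=\big\|\|2^{ns}P_nu\|_{\ell^a_n}\big\|_{L^b}.$$
For a time exponent $q$, the conditions on the velocity norm are
$$q'<a\le q<\infty,\qquad\gamma=\frac d{a'}-\frac1q.\tag{3}$$
They force $q>2$.

**Theorem 2 (optimal regularity).** *Assume (3).*

*(a) If $q'<b<q$, then $\|\rho f\|_{L^q_tB^{1/q}_{b,a}}\lesssim\||v|^\gamma f\|_{L^a_vL^b_x}$.*

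*(b) If $q<b\le\infty$, then $\|\rho f\|_{L^q_tF^{1/q}_{q,a}}\lesssim\||v|^\gamma f\|_{L^a_vL^b_x}$.*

*(c) Let $1\le b\le\infty$, and let $Y$ be any norm on mean-zero trigonometric polynomials. If $\|\rho f\|_{L^q_tY}\lesssim\||v|^\gamma f\|_{L^a_vL^b_x}$ for data with finitely many Fourier modes, then $\|u\|_Y\lesssim\|u\|_{B^{1/q}_{b,a}}$. Thus the spatial norm in (a) is the strongest possible.*

Next consider
$$\||D|^s\rho f\|_{L^q_tL^p_x}\lesssim\||v|^\gamma f\|_{L^a_vL^b_x}.\tag{4}$$

**Theorem 3 (classification).** *Let $1<p<\infty$, $1\le q<\infty$, $1\le a,b\le\infty$ and $s,\gamma\in\mathbb R$. Estimate (4) requires (3). Assume (3) and $\max(p,b)>q'$, and put*
$$\beta=\min(b,q),\qquad s_*=\frac1q-d\Big(\frac1\beta-\frac1p\Big)_+ .$$
*Then (4) holds for $s<s_*$ and fails for $s>s_*$. At $s=s_*$ it fails if $b=1$ or if $b=q\le p$. In every other case it holds at $s=s_*$ if and only if*
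$$a\le p\quad\text{when }p>\beta,\qquad\qquad a\le\min(2,b)\quad\text{when }p\le\beta .$$

The assumption $\max(p,b)>q'$ is automatic when $p\ge2$ or $p=q$. Since $|D|$ commutes with $\rho$, the theorem therefore also settles, for $1<p<\infty$, the version of (1) with $x$-derivatives proposed in [GL]. The range $\max(p,b)\le q'$ is not settled here. Section 4.4 relates it to the Kakeya conjecture.

Now let $M$ be a smooth closed connected $d$-manifold with negative sectional curvature, and let $\Phi_t$ be its geodesic flow. For $f$ on $TM$, put
$$\rho f(t,x)=\int_{T_xM}f(\Phi_{-t}(x,\xi))\,d\xi .$$
Write tangent vectors as $vz$, with speed $v>0$ and $z\in SM$. In this setting $L^a_vL^b_x$ denotes the flow-invariant space $L^a(v^{d-1}dv;L^b(SM))$, and data have mean zero on $SM$ for every speed.

**Theorem 4 (negative curvature).** *Theorem 2(a),(b) holds on $M$, as do all the positive assertions of Theorem 3 with $b>q'$. In particular, for $2+\frac1d<p<\infty$, estimate (1) holds on $M$ in the whole range (2). Taking $a=b$ gives*
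$$\|\rho f\|_{L^p(\mathbb R\times M)}\lesssim\big\||\xi|^{\,d-\frac{d+2}p}f\big\|_{L^{dp/(d+1)}(TM)} .$$

Finally, for $0<\delta<1$ consider tubes
$$T_k=\{(t,x)\in\mathbb R\times\mathbb T^d:\ |t-t_k|\le R/2,\ \operatorname{dist}(x,x_k+tv_k)\le\delta\},$$
where the $v_k$ are $\delta/R$-separated and $|v_k|\le2$. For $p>2$ and $|v_k|\sim1$, [GL] proves
$$\Big\|\sum_k\mathbf 1_{T_k}\Big\|_p\lesssim R^{d+1/p}+R^d\delta^{(d+1)/p-d}.$$
For long tubes we reach the Kakeya exponent $\frac{d+1}d$.

**Theorem 5.** *If $R\ge1/\delta$ and $1\le p\le\frac{d+1}d$, then $\|\sum_k\mathbf 1_{T_k}\|_p\lesssim R^{d+1/p}$.*

By Hölder's inequality this is sharp for a maximal family with all $t_k=0$.

### Method and standard tools

On one dyadic shell of velocities, the $L^2$ averaging lemma gives estimates for an open interval of time exponents. We exploit this freedom twice: first to sum over spatial frequencies, then to sum over shells.

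We use the Riesz–Thorin theorem for mixed norms [BP], and two standard facts valid on any closed manifold [BGT, SS]:
$$\||D|^sP_nu\|_p\lesssim2^{n(s+d/b-d/p)}\|P_nu\|_b,\quad\ \|P_nu\|_b\lesssim\|u\|_b\qquad(1\le b\le p\le\infty),\tag{5}$$
$$\||D|^su\|_p\sim\|u\|_{F^s_{p,2}}\qquad(1<p<\infty).\tag{6}$$
The other two external inputs are stated in Sections 5 and 6. For functions of time we write $\check h(\tau)=\int e^{it\tau}h(t)\,dt$.

## 2. A summation lemma

If $x_j\ge0$, $w_j>0$ and $w_{j+1}/w_j\ge\lambda>1$, then
$$\sum_jx_j\le C_\lambda\big(\sup_jw_jx_j\big)^{1/2}\big(\sup_jw_j^{-1}x_j\big)^{1/2}.\tag{7}$$
Indeed, call the two suprema $A$ and $B$. Then $x_j\le\min(A/w_j,Bw_j)$, and we split the sum at $w_j=\sqrt{A/B}$. This is Hedberg's splitting argument [He]. The next lemma is a form of real interpolation. It combines (7) with slowly varying envelopes, as in [Ta].

**Lemma 6.** *Let $1<a\le q<\infty$ and $\varepsilon,\kappa>0$. Suppose that $1/q_\pm=1/q\pm\varepsilon$ and $1/a_\pm=1/a\pm\varepsilon$ lie in $(0,1)$. Let $u_{j,n}\ge0$ be functions on a measure space, and let $\lambda_n>0$. If, for both signs,*
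$$\|\lambda_n^{\pm1}u_{j,n}\|_{L^{q_\pm}\ell^{a_\pm}_n}\le2^{\mp\kappa j}c_j\qquad(j\in\mathbb Z),$$
*then $\|\sum_ju_{j,n}\|_{L^q\ell^a_n}\lesssim\|c\|_{\ell^a}$.*

*Proof.* Assume $0<\|c\|_{\ell^a}<\infty$. Put $\eta=\kappa/(2a\varepsilon)$ and replace $c_j$ by the larger sequence $\sum_i2^{-\eta|i-j|}c_i$. This changes $\|c\|_{\ell^a}$ by a bounded factor and ensures $c_{j+1}/c_j\ge2^{-\eta}$. Hence $w_j=2^{\kappa j}c_j^{a\varepsilon}$ satisfies $w_{j+1}/w_j\ge2^{\kappa/2}$.

Set $G_n^\pm=\sup_j(w_j\lambda_n)^{\pm1}u_{j,n}$. By (7),
$$\sum_ju_{j,n}\lesssim(G_n^+G_n^-)^{1/2}.$$
Bound the supremum by the $\ell^{a_\pm}_j$ norm. Since $a_\pm\le q_\pm$, Minkowski's inequality gives
$$\|G^\pm\|_{L^{q_\pm}\ell^{a_\pm}}^{a_\pm}\le\sum_j\big(w_j^{\pm1}2^{\mp\kappa j}c_j\big)^{a_\pm}=\sum_jc_j^{(1\pm a\varepsilon)a_\pm}=\sum_jc_j^a .$$
Hölder's inequality finishes the proof. ∎

**Lemma 7.** *Let $1<b,p<\infty$ and $s_0=\sigma-d(1/b-1/p)_+$. Then $\||D|^su\|_p\lesssim\|u\|_{B^\sigma_{b,a}}$ in each of these cases:*

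1. *$s<s_0$;*
2. *$s=s_0$, $p\le b$ and $a\le\min(2,b)$;*
3. *$s=s_0$, $p>b$ and $a\le p$.*

*Proof.* Case 1 follows from (5), Hölder's inequality and a geometric series. Case 2 follows from (6) and $B^\sigma_{b,\min(2,b)}\subset F^\sigma_{b,2}$.

Case 3 is Franke's embedding [Fr]. For $1/p_\pm=1/p\pm\varepsilon$ with $\varepsilon$ small, (5) gives
$$\||D|^{s_0}P_ju\|_{p_\pm}\lesssim2^{\mp d\varepsilon j}\,2^{j\sigma}\|P_ju\|_b.$$
Apply Lemma 6 with both exponents equal to $p$ and a single index $n$. ∎

## 3. The positive results

We treat $\mathbb T^d$ and $M$ together. The only geometric input is the following averaging estimate.

**Proposition 8.** *If $f$ is supported in $1\le|v|\le2$, and is not necessarily of mean zero, then*
$$\||D|^{1/2}\rho f\|_{L^2_{t,x}}\lesssim\|f\|_{L^2_vL^2_x}.$$

The proof on $M$ is in Section 5. On the torus it is the classical argument of [GLPS]. Let $f_k(v)$ be the $k$-th Fourier coefficient of $f$, with $k\neq0$. The corresponding coefficient of $\rho f$ is $\int e^{-itk\cdot v}f_k(v)\,dv$. By Plancherel and Cauchy–Schwarz, its squared $L^2_t$ norm is
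$$\frac{2\pi}{|k|}\int_{\mathbb R}\Big|\int_{\{v\cdot k/|k|=\tau\}}f_k\Big|^2d\tau\lesssim\frac1{|k|}\|f_k\|_{L^2_v}^2 .$$
Multiply by $|k|$ and sum over $k$.

### Proof of Theorem 2(a),(b)

**Step 1: one shell.** Let $f$ be supported in $1\le|v|\le2$. The flow preserves measure, so Minkowski's inequality and (5) give
$$\sup_{n,t}\|P_n\rho f(t)\|_{L^c}\lesssim\|f\|_{L^1_vL^c_x}\qquad(1\le c\le\infty).$$
No mean-zero condition is needed here. Interpolate with Proposition 8, giving $\mathbb Z\times\mathbb R$ the measure $2^n\,dt$. This yields
$$\Big(\sum_n2^n\int\|P_n\rho f(t)\|_{L^b}^r\,dt\Big)^{1/r}\lesssim\|f\|_{L^{r'}_vL^b_x}\qquad(2\le r<\infty,\ r'\le b\le r).\tag{8}$$

Define functions $U_nf$ and an interval $I$ as follows.

- In case (a), $U_nf(t)=\|P_n\rho f(t)\|_{L^b}$ and $I=(\max(a',b,b'),\infty)$.
- In case (b), $U_nf(t,x)=|P_n\rho f(t,x)|$ and $I=(\max(2,a'),b)$.

In both cases $I$ is open and contains $q$. Apply (8), with spatial exponent $r$ in case (b), and then Hölder's inequality on the shell. We get
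$$\Big(\sum_n2^n\|U_nf\|_{L^r}^r\Big)^{1/r}\lesssim\|f\|_{L^a_vL^b_x}\qquad(r\in I).\tag{9}$$

**Step 2: summing frequencies.** Given $r\in I$, choose $r_\pm\in I$ with $1/r_\pm=1/r\pm\varepsilon$. By (7) with $w_n=2^{\varepsilon n}$,
$$\sum_n2^{n/r}U_nf\lesssim\big(\sup_n2^{n/r_+}U_nf\big)^{1/2}\big(\sup_n2^{n/r_-}U_nf\big)^{1/2}.$$
Estimate (9) controls the two suprema in $L^{r_+}$ and $L^{r_-}$. By Hölder's inequality,
$$\|2^{n/r}U_nf\|_{L^r\ell^1_n}\lesssim\|f\|_{L^a_vL^b_x}\qquad(r\in I).\tag{10}$$

**Step 3: summing shells.** For general $f$, let $f_j=f\mathbf 1_{2^j\le|v|<2^{j+1}}$ and $c_j=2^{j\gamma}\|f_j\|_{L^a_vL^b_x}$. Then $\|c\|_{\ell^a}\sim\||v|^\gamma f\|_{L^a_vL^b_x}$.

The dilation $f^\lambda(\cdot,v)=\lambda^df(\cdot,\lambda v)$ satisfies
$$\rho f^\lambda(t)=\rho f(t/\lambda),\qquad\|f^\lambda\|_{L^a_vL^b_x}=\lambda^{d/a'}\|f\|_{L^a_vL^b_x}.\tag{11}$$
Applying (10) to $(f_j)^{2^j}$ and using $\gamma=d/a'-1/q$, we find
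$$\|2^{n/r}U_nf_j\|_{L^r\ell^1_n}\lesssim2^{j(1/q-1/r)}c_j\qquad(r\in I).$$
Take $r=q_\pm$ with $\varepsilon$ small, and use $\ell^1\subset\ell^{a_\pm}$. The hypotheses of Lemma 6 then hold, up to a constant, with
$$u_{j,n}=2^{n/q}U_nf_j,\qquad\lambda_n=2^{\varepsilon n},\qquad\kappa=\varepsilon.$$
Since $U_nf\le\sum_jU_nf_j$, we obtain $\|2^{n/q}U_nf\|_{L^q\ell^a_n}\lesssim\|c\|_{\ell^a}$. This proves (a) and (b). ∎

### Sufficiency in Theorem 3

*Case $q'<b<q$.* Combine Theorem 2(a) with Lemma 7.

*Case $b>q$.* Use Theorem 2(b). Since $a\le q$, we have $F^{1/q}_{q,a}\subset B^{1/q}_{q,q}$. Lemma 7 therefore covers $s<s_*$, and also $s=s_*$ when $p>q$. When $p\le q$ and $a\le2$, use $F^{1/q}_{q,a}\subset F^{1/q}_{p,2}$ and (6).

*Case $b=q$.* Use $L^q\subset L^{b_1}$ and the first case, with $b_1<q$ close to $q$. This covers every $s<s_*$, because $s_*$ is continuous in $b$. If $p<q$ and $a\le2$, choosing $b_1\ge\max(2,p)$ gives $s=s_*$.

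*Case $b\le q'$, on the torus only.* Here $p>q'$. Choose $q'<b_1<\min(p,q)$ and put $\sigma=d/b-d/b_1$. If $b>1$, then $|D|^{-\sigma}:L^b\to L^{b_1}$ by Sobolev embedding. This operator commutes with $\rho$, and $s_*(b)=s_*(b_1)-\sigma$. So the first case, applied to $|D|^{-\sigma}f$, gives the claim. If $b=1$, the same argument with any larger $\sigma$ covers $s<s_*$. ∎

## 4. Necessary conditions on the torus

For $g(t,x)$ of mean zero in $x$, let $Xg(x,v)=\int g(t,x+tv)\,dt$. Then $Xg$ also has mean zero in $x$. Subtracting the mean is bounded on $L^b$, so (4) implies by duality that
$$\||v|^{-\gamma}Xg\|_{L^{a'}_vL^{b'}_x}\lesssim\||D|^{-s}g\|_{L^{q'}_tL^{p'}_x}.\tag{12}$$

### 4.1. The velocity exponents

These conditions are essentially in [GL]. In this subsection we allow all $p,q\in[1,\infty]$.

The dilation (11) forces $\gamma=d/a'-1/q$. Taking $g=h(t)e^{ix_1}$ in (12) gives
$$\||v|^{-\gamma}\check h(v_1)\|_{L^{a'}(\mathbb R^d)}\lesssim\|h\|_{q'}.$$
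If $a=1$, then $-\gamma=1/q$, and the left side is infinite unless $q=\infty$.

Let $a>1$. Convergence of the integral in $v_2,\dots,v_d$ requires $\gamma a'>d-1$, that is, $a>q'$. The inequality then becomes
$$\int|\check h(\tau)|^{a'}|\tau|^{a'/q-1}d\tau\lesssim\|h\|_{q'}^{a'}.$$
This is false for $q=\infty$, as one sees by taking $\check h(0)\ne0$. For $q<\infty$, take
$$h(t)=\sum_{j=1}^J2^{j/q'}h_0(2^j(t-t_j)),$$
with $0\ne\check h_0\in C_c^\infty((1,2))$ and the $t_j$ far apart. We get $J\lesssim J^{a'/q'}$, so $a\le q$.

Thus either (3) holds, or $(q,a,\gamma)=(\infty,1,0)$.

### 4.2. Proof of Theorem 2(c), and its consequences

Fix $\psi\in C_c^\infty(\{1<|v|<2\})$ with $\int\psi=1$. Given a mean-zero trigonometric polynomial $u$, put
$$f(x,v)=\sum_nP_nu(x)\,2^{nd}\psi(2^nv).$$
The terms have disjoint velocity supports, so $\||v|^\gamma f\|_{L^a_vL^b_x}\sim\|u\|_{B^{1/q}_{b,a}}$.

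Whenever the mode $k$ occurs at velocity $v$, we have $|k\cdot v|\le4$. Choose a Schwartz function $h$ with $\check h=1$ on $[-4,4]$. Then $\int h(t)\rho f(t)\,dt=u$. Hence $\|u\|_Y\le\|h\|_{q'}\|\rho f\|_{L^q_tY}$, which proves (c). ∎

In particular, for $1<p<\infty$, estimate (4) implies
$$\|u\|_{F^s_{p,2}}\lesssim\|u\|_{B^{1/q}_{b,a}}.\tag{13}$$

**(N1)** *Necessarily $s\le1/q$, and equality requires $a\le\min(2,b)$.*

Take $u=\sum_{l=1}^J2^{-n_l/q}e^{i2^{n_l}x_1}w_l(x)$, with fixed trigonometric polynomials $w_l$ and large distinct $n_l$. The summands are exactly the Littlewood–Paley pieces of $u$. The case $J=1$ of (13) gives $s\le1/q$. At equality, (13) reads
$$\Big\|\Big(\sum_l|w_l|^2\Big)^{1/2}\Big\|_p\lesssim\Big(\sum_l\|w_l\|_b^a\Big)^{1/a}.$$
Taking $w_l=1$ gives $a\le2$. If $b<\infty$, let the $w_l$ approximate the indicators of a partition into $J$ sets of equal measure. Then $1\lesssim J^{1/a-1/b}$, so $a\le b$.

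**(N2)** *Necessarily $s\le1/q-d/b+d/p$, and equality requires $a\le p$.*

Let $\theta\ne0$ be a Schwartz function on $\mathbb R^d$ with spectrum in $\{\frac34<|\xi|<\frac54\}$. Let $\theta_n$ be the periodization of $\theta(2^nx)$. For large $n$ we have $\|\theta_n\|_r\sim2^{-nd/r}$, and a fixed proportion of $\int|\theta_n|^p$ lies in an annulus $|x|\sim2^{-n}$.

Take $u=\sum_{l=1}^J2^{n_l(d/b-1/q)}\theta_{n_l}$ in (13). The case $J=1$ gives the bound on $s$. At equality, widely spaced $n_l$ give $J^{1/p}\lesssim J^{1/a}$.

### 4.3. Two further obstructions

Fix an integer $L$ with $2L>|s|$. Let $\zeta=\Delta^L\zeta^0$, where $\zeta^0\ne0$ is smooth, radial and supported in the unit ball. For $N\ge1$, regard $\zeta_N(x)=\zeta(Nx)$ as a mean-zero function on $\mathbb T^d$. By (5),
$$\|P_n\zeta_N\|_{p'}\lesssim\min(2^n/N,\,N/2^n)^{2L}N^{-d/p'}.$$
Summing over $n$ gives
$$\||D|^{-s}\zeta_N\|_{p'}\lesssim N^{-s-d/p'}.\tag{14}$$

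**(N3)** *If $b=1$, then (4) fails at $s=1/q-d/p'$.*

Take $g(t,x)=t^{-1}\zeta_{1/t}(x)\mathbf 1_{[\eta,1]}(t)$. The function $Xg$ is continuous, and $Xg(0,v)=\zeta(v)\log(1/\eta)$ for $|v|\le1$. So (12) and (14) give $\log(1/\eta)\lesssim(\log(1/\eta))^{1/q'}$. This is false as $\eta\to0$.

**(N4)** *If $b\ge q$, then $s\le1/q-d/q+d/p$. The inequality is strict if $b=q$.*

Take $g(t,x)=\mathbf 1_{[0,1]}(t)\zeta_N(x)$ with $N$ large. Write $v=re$ with $|e|=1$, and let $4/N\le r\le cN^{d-1}$.

Call $e$ *good* if the segment $\{\tau e:|\tau|\le r\}$ stays at distance greater than $2/N$ from $2\pi\mathbb Z^d\setminus\{0\}$. The remaining directions have measure
$$\lesssim\sum_{0<|m|\le r}(N|m|)^{1-d}\lesssim rN^{1-d}.$$
So at least half of all directions are good if $c$ is small.

For good $e$, consider the points
$$x=y-\sigma e,\qquad y\perp e,\quad|y|\le1/N,\quad r/4\le\sigma\le3r/4.$$
They are distinct on the torus. For each of them, the path $x+tv$, $0\le t\le1$, contains the whole intersection of its line with $B(0,1/N)$, and meets no other translate of that ball. Thus
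$$Xg(x,v)=(Nr)^{-1}K(Ny),\qquad K(y)=\int_{\mathbb R}\zeta(y+\tau e)\,d\tau .$$
The radial function $K$ does not depend on $e$, and it is nonzero by the Fourier slice theorem. Consequently
$$\|Xg(\cdot,v)\|_{b'}\gtrsim(Nr)^{-1}(rN^{1-d})^{1/b'}=r^{-1/b}N^{-d+(d-1)/b}.$$
Since $d-\gamma a'=a'/q$, estimates (12) and (14) imply
$$N^{-d+(d-1)/b}\Big(\int_{4/N}^{cN^{d-1}}r^{a'(1/q-1/b)}\frac{dr}r\Big)^{1/a'}\lesssim N^{-s-d/p'}.$$
If $b>q$, the left side is comparable to $N^{-d+(d-1)/q}$. If $b=q$, it has an extra factor $(\log N)^{1/a'}$. This proves (N4).

**End of the proof of Theorem 3.** If $p\le\beta$, use (N1). If $p>\beta$ and $b<q$, use (N2). If $p>\beta$ and $b\ge q$, use (N4); here $a\le p$ is automatic. The two exceptional failures at $s=s_*$ are (N3) and the strict case of (N4). ∎

**Proof of Theorem 1.** Let $p=q<\infty$ and $s=0$. By Section 4.1, (3) is necessary. It implies $p>2>q'$, so Theorem 3 applies. We have $s_*\ge0$ exactly when $b\ge dp/(d+1)$. If $s_*=0$, then $1<b<p$ and $a\le p$, so the endpoint estimate holds.

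For $p=\infty$, Section 4.1 gives $a=1$ and $\gamma=0$. Evaluating smooth product data at $t=0$ forces $b=\infty$. The estimate for these exponents is the triangle inequality. ∎

### 4.4. The range excluded from Theorem 3

Fix exponents satisfying (3). The formula for $s_*$ would predict (4) with $s=0$ and $p=b$, for all $b>1$ close to $1$. We show that this would imply the Minkowski-dimension Kakeya conjecture in $\mathbb R^{d+1}$.

Let $E$ be bounded and contain a segment $\{(t,y(v)+tv):0\le t\le1\}$ for each $1\le|v|\le2$. Suppose that its neighbourhoods satisfy $|E_{2\delta}|\le\delta^\varepsilon$ for some $\varepsilon\in(0,1)$ and arbitrarily small $\delta$. At the cost of an error $\delta$, take $y$ piecewise constant.

Put $R=\delta^{-\varepsilon/d}$, and let $f(\cdot,v)=(R\delta)^{-d}\mathbf 1_{B(Ry(v),R\delta)}$ for $1\le|v|\le2$. On $[0,R]\times\mathbb T^d$, the density has mean $\sim1$. It is supported in the projection of $R\cdot E_{2\delta}$, which has measure at most $R$, out of a total of $(2\pi)^dR$. After subtracting the mean, (4) gives $R^{1/q}\lesssim\delta^{-d/b'}$. This is impossible when $b'>d^2q/\varepsilon$.

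## 5. Negative curvature: proof of Theorem 4

By Section 3, it remains to prove Proposition 8 on $M$. Let $\pi:SM\to M$ be the projection. Write the unitary group $F\mapsto F\circ\Phi_t$ on $L^2(SM)$ as $e^{itH}$. For smooth mean-zero $u$ on $M$, let $\mu_u$ be the spectral measure of $u\circ\pi$. Then
$$\int e^{it\lambda}d\mu_u(\lambda)=\langle A_tu,u\rangle,\qquad A_tu(x)=\int_{S_xM}u(\exp_xt\omega)\,d\omega,$$
and $A_t=A_{-t}=A_t^*$.

We use Liverani's theorem that geodesic flows in negative curvature mix exponentially for $C^1$ observables [Li, Theorem 2.4]. It gives $c>0$ such that, for mean-zero $u$,
$$|\langle A_tu,w\rangle|\lesssim e^{-c|t|}\|u\|_{C^1}\|w\|_{C^1}.\tag{15}$$
Our aim is to deduce the following bound, which requires much less regularity.

**Lemma 9.** *For all $\tau>0$, $\ \mu_u([-\tau,\tau])\lesssim\tau\|u\|_{H^{-1/2}}^2$.*

The limiting statement as $\tau\to0$ is contained in Guillarmou's theorem on the normal operator of the X-ray transform [Gu]. We need uniformity in $\tau$, and give a direct proof.

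Fix $t_0>0$ smaller than a third of the injectivity radius. On the universal cover $\widetilde M$, let $r=\operatorname{dist}(x,\cdot)$. Write the volume element in polar coordinates about $x$ as $e^h\,dr\,d\omega$.

**Lemma 10.** *For $k\ge1$ and $r\ge t_0$, we have $|\nabla^kr|+|\nabla^kh|\le C_k(1+r)^{C_k}$, uniformly in $x$.*

*Proof.* Let $V=\nabla r$ and $U=\nabla^2r$. By Hessian comparison, $U$ is nonnegative, and it is bounded for $r\ge t_0$.

For a $k$-tensor $T$, let $U\cdot T$ be the sum of the $k$ tensors obtained by applying $U$ in one slot. Then $\langle U\cdot T,T\rangle\ge0$. Hence, along each ray from $x$,
$$\nabla_VT+U\cdot T=S\quad\Longrightarrow\quad|T|(r)\le|T|(t_0)+\int_{t_0}^r|S|.$$

Differentiate $|\nabla r|^2=1$ covariantly $k\ge3$ times and commute derivatives. This gives such an equation for $T=\nabla^kr$. The source $S$ is a polynomial in the tensors $\nabla^jr$ with $1\le j<k$, the curvature, and its derivatives. The curvature terms and the values at $r=t_0$ are uniformly bounded, since $M$ is compact. Induction on $k$ gives the bounds for $r$.

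Likewise, differentiating $Vh=\Delta r$ gives such an equation for $T=\nabla^kh$, $k\ge1$. Now $S$ is a polynomial in curvature terms, the $\nabla^jr$ with $1\le j\le k+2$, and the $\nabla^jh$ with $1\le j<k$. A second induction finishes the proof. ∎

*Proof of Lemma 9.* Choose an even real $\chi\in C_c^\infty((-1,1))$ with $\check\chi\ge\mathbf 1_{[-1,1]}$. Then
$$\mu_u([-\tau,\tau])\le\int\check\chi(\lambda/\tau)\,d\mu_u=2\tau\int_0^\infty\chi(\tau t)\langle A_tu,u\rangle\,dt .$$
Take a partition of unity $(\eta_l)_{l\ge0}$ on $[0,\infty)$ with uniformly bounded derivatives and $\operatorname{supp}\eta_l\subset[lt_0,(l+2)t_0]$. Put
$$\theta_l(t)=\chi(\tau t)\eta_l(t),\qquad K_l=\int_0^\infty\theta_l(t)A_t\,dt.$$
Uniformly in $\tau$, we have $|\theta_0^{(k)}(t)|\lesssim t^{-k}$, and $|\theta_l^{(k)}|\lesssim1$ for $l\ge1$. It suffices to bound $\sum_l\|K_l\|_{H^{-1/2}\to H^{1/2}}$ on mean-zero functions, uniformly in $\tau$.

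*Short times.* The kernel of $K_0$ is $\theta_0(\operatorname{dist}(x,y))\operatorname{dist}(x,y)^{1-d}$ times a smooth function. In local coordinates it has the form $k(x,x-y)$, with
$$|\partial_x^\alpha\partial_w^\nu k(x,w)|\lesssim|w|^{1-d-|\nu|}.$$
The piece $k_m$ where $|w|\sim2^{-m}$ has Fourier transform in $w$ satisfying
$$|\partial_x^\alpha\partial_\xi^\nu\widehat{k_m}|\lesssim_N2^{-m(1+|\nu|)}(1+2^{-m}|\xi|)^{-N}$$
for every $N$. Summing over $m$ gives a symbol in $S^{-1}_{1,0}$ with uniform bounds. Thus $K_0:H^{-1/2}\to H^{1/2}$ uniformly.

*Long times.* For $l\ge1$, lift $u$ to $\tilde u$ on $\widetilde M$. Then
$$K_lu(x)=\int_{\widetilde M}\theta_l(r)e^{-h}\,\tilde u\,d\mathrm{vol}.$$
By Lemma 10, $|\Delta^k(\theta_l(r)e^{-h})|\lesssim_k l^{C_k}e^{-h}$. The integral of $e^{-h}$ over $\{lt_0\le r\le(l+2)t_0\}$ is independent of $l$. Integrating by parts therefore gives
$$\|K_l\Delta^ku\|_\infty\lesssim_kl^{C_k}\|u\|_\infty.\tag{16}$$

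Let $(e_i)$ be an orthonormal basis of mean-zero eigenfunctions, with $|D|e_i=\lambda_ie_i$. Sobolev embedding gives $\|e_i\|_{C^1}\lesssim\lambda_i^{d+1}$. Put $\Lambda=\max(\lambda_i,\lambda_j)$. Estimate (16) with self-adjointness, and estimate (15), give respectively
$$|\langle K_le_i,e_j\rangle|\lesssim_kl^{C_k}\Lambda^{d+1-2k},\qquad|\langle K_le_i,e_j\rangle|\lesssim e^{-ct_0l}\Lambda^{2d+2}.$$
Their geometric mean is $O_N(e^{-ct_0l/4}\Lambda^{-N})$ for every $N$, on taking $k$ large. By Weyl's law, the Hilbert–Schmidt norm of $K_l:H^{-1/2}\to H^{1/2}$ is $O(e^{-ct_0l/4})$. This is summable in $l$. ∎

*Proof of Proposition 8 on $M$.* Let $g(t,x)=\sum_ih_i(t)u_i(x)$ be a finite sum, with $h_i$ Schwartz and $u_i$ smooth of mean zero. Put
$$X_vg(z)=\int g(t,\pi\Phi_{vt}z)\,dt=\sum_i\check h_i(vH)(u_i\circ\pi)(z).$$
By invariance of Liouville measure,
$$\langle\rho f,g\rangle=\int_1^2\langle f(v\,\cdot),X_vg\rangle_{L^2(SM)}\,v^{d-1}dv.$$
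By Lemma 9, the spectral measures have no atom at $0$. Expand $\|X_vg\|_2^2$ by the spectral theorem and substitute $\tau=v\lambda$. With $\check g(\tau)=\sum_i\check h_i(\tau)u_i$, this gives
$$\int_1^2\|X_vg\|_2^2\,dv=\int_{\mathbb R}\int_{\{1\le\tau/\lambda\le2\}}\frac{d\mu_{\check g(\tau)}(\lambda)}{|\lambda|}\,d\tau\le\int_{\mathbb R}\frac2{|\tau|}\,\mu_{\check g(\tau)}([-|\tau|,|\tau|])\,d\tau .$$
By Lemma 9 and Plancherel, the right side is $\lesssim\|g\|^2_{L^2_tH^{-1/2}}$. Duality proves Proposition 8, and with it Theorem 4. For the last assertions of that theorem, note that $\frac{dp}{d+1}>p'$ exactly when $p>2+\frac1d$. ∎

## 6. Long tubes: proof of Theorem 5

There are $O((R/\delta)^d)$ tubes, so the case $p=1$ is immediate. By Hölder's inequality it suffices to treat $p=(d+1)/d$. Rescale space and time so that $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Choose a prime $P\sim1/\delta$, so that $R\gtrsim P$.

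We use the finite-field Kakeya maximal theorem of Ellenberg, Oberlin and Tao [EOT, Theorem 1.3], which builds on Dvir's method [Dv]. In dual form it states that lines $\ell_w\subset\mathbb F_P^{d+1}$, $w\in W$, with distinct directions satisfy
$$\sum_{\mathbb F_P^{d+1}}\Big(\sum_{w\in W}\mathbf 1_{\ell_w}\Big)^{p}\le C_d\,P\,|W|.\tag{17}$$

**Claim.** *Let $\Omega$ be a measurable subset of a unit cube in $\mathbb R^d$, and let $y:\Omega\to\mathbb T^d$ be measurable. Put*
$$F(t,x)=\int_\Omega\mathbf 1\{\operatorname{dist}(x,y(v)+tv)\le2\delta\}\,dv .$$
*Then $\int_{J\times\mathbb T^d}F^p\lesssim P^{1-dp}|\Omega|$ for every interval $J$ of length $P$.*

*Proof.* Write $v=v_0+w/P$, where $v_0$ ranges over a cube of side $1/P$ and $w\in\{0,\dots,P-1\}^d$. Then $F=\int F_{v_0}\,dv_0$, where $F_{v_0}$ is the sum of the indicators over $W(v_0)=\{w:v_0+w/P\in\Omega\}$.

Write $t=\tau+j$, where $\tau$ ranges over a unit interval and $j\in\{0,\dots,P-1\}$. Fix $v_0$ and $\tau$. Choose $z_w\in\mathbb F_P^d$ with $z_w/P$ within $O(1/P)$ of $y(v)+\tau v$. On the torus,
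$$y(v)+tv=jv_0+\frac{z_w+jw}P+O(1/P).$$
The lines $\{(j,z_w+jw):j\in\mathbb F_P\}$ have distinct directions. Let $m(j,z)$ count those through $(j,z)$. Then
$$F_{v_0}(\tau+j,x+jv_0)\le\sum_{z\in\mathbb F_P^d}m(j,z)\,\mathbf 1\{\operatorname{dist}(x,z/P)\le C/P\}.$$
These balls have bounded overlap. Applying (17) and integrating in $\tau$ gives
$$\int_{J\times\mathbb T^d}F_{v_0}^p\lesssim P^{1-d}|W(v_0)|.$$
Finally, $F^p\le P^{-d(p-1)}\int F_{v_0}^p\,dv_0$ by Hölder's inequality, and $\int|W(v_0)|\,dv_0=|\Omega|$. ∎

For $i\in\mathbb Z$, let $S_i$ be the sum of the $\mathbf 1_{T_k}$ with $t_k\in[iR,(i+1)R)$. Let $\Omega_i$ be the union of the corresponding balls $B(v_k,\delta/2R)$. All these balls are disjoint and lie in $O(1)$ unit cubes, so $\sum_i|\Omega_i|\lesssim1$.

On the $k$-th ball put $y(v)=x_k+t_k(v_k-v)$. Then
$$y(v)+tv-(x_k+tv_k)=(t-t_k)(v-v_k),$$
which has size at most $\delta$ when $|t-t_k|\le R/2$. Hence $S_i\lesssim(R/\delta)^dF$, with $F$ defined using $\Omega_i$.

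The time support of $S_i$ is covered by $O(R/P)$ intervals of length $P$. The claim gives
$$\|S_i\|_p^p\lesssim(R/\delta)^{dp}\,\frac RP\,P^{1-dp}|\Omega_i|\sim R^{dp+1}|\Omega_i|.$$
The supports of the $S_i$ have bounded overlap. Summing over $i$ proves the theorem. ∎
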